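\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restatelax}{Theorem~\ref{thm:lax}}
\newtheorem*{restatepsd}{Theorem~\ref{thm:psd}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cv}{\mathcal V}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\GCat}{\mathbf{G}\text{-}\mathbf{Cat}}
\newcommand{\GCatp}{\GCat_p}
\newcommand{\lax}{\mathbf{Lax}}
\newcommand{\psd}{\mathbf{Psd}}
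\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\rw}[1]{\xrightarrow{\,#1\,}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\title[A path space approach to skew structures on Gray-categories]{A path space approach to the skew monoidal structures on Gray-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourke and Lobbia proved that the category of Gray-categories has a closed skew monoidal structure whose internal hom contains the lax transformations, and another whose internal hom contains the pseudo-transformations. We give a short proof of both results which makes no use of multimaps. Its main step is that Gohla's mapping space commutes with his path space. The coherence axioms then follow by counting dimensions.
\end{abstract}

\maketitle

\section{Introduction}

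Enriching over a category of higher categories raises the dimension by one, and the tensor product that one uses decides how weak the result will be. The cartesian product of $2$-categories gives strict $3$-categories. The Gray tensor product, whose internal hom contains the pseudonatural transformations, gives Gray-categories, and these model all tricategories \cite{GPS}.

For the next step one wants a tensor product on the category $\GCat$ of Gray-categories and Gray-functors whose internal hom again contains weak transformations. Crans \cite{Crans} observed, and Bourke and Gurski \cite{BG} made precise, that no monoidal biclosed structure will do. Its transformations would have to respect composition of $1$-cells strictly, and transformations with this property are not closed under composition.

Bourke and Lobbia \cite{BL} showed that the problem can be solved if one asks only for a closed \emph{skew} monoidal structure in the sense of Szlach\'anyi \cite{Szl}. As internal hom they take Gohla's mapping space $\lax(\ca,\cb)$ \cite{Gohla}, which consists of pseudomaps, lax transformations, modifications and perturbations, or else a variant $\psd(\ca,\cb)$ whose transformations carry adjoint equivalences. Our purpose is to give a simpler proof of their two main theorems.

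\begin{restatelax}
The category $\GCat$ carries a closed skew monoidal structure $\otimes_l$ with unit $\one$ and internal hom $\lax(\ca,\cb)$.
\end{restatelax}

\begin{restatepsd}
The category $\GCat$ carries a closed skew monoidal structure $\otimes_p$ with unit $\one$ and internal hom $\psd(\ca,\cb)$.
\end{restatepsd}

The original proof builds a $4$-ary skew multicategory. Binary, ternary and $4$-ary maps of Gray-categories are defined by data and axioms. In each arity they are matched with maps into the mapping space, and are shown to satisfy a duality, for which an oplax mapping space is also needed. These bijections are used to define substitution and, once the axioms and representability have been checked, a general theorem on such multicategories produces the skew monoidal structure.

We need none of these constructions. Writing $[\ca,\cb]$ for $\lax(\ca,\cb)$, we go directly to a skew closed structure in the sense of Street \cite{Street}, whose main ingredient is a Gray-functor
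\[
L\colon[\cb,\cc]\longrightarrow[[\ca,\cb],[\ca,\cc]].
\]
Formulae for $L$ are unwieldy, but there is no need to write them down. The argument has three parts.
\begin{enumerate}
\item A lax transformation is a pseudomap into Gohla's \emph{path space} $P\cc$. We show that
\[
[\ca,P\cc]\cong P[\ca,\cc].
\]
The two sides are built from the same data, and the proof consists of three short comparisons of pasting composites.
\item On objects, $L$ sends $G$ to $[\ca,G]$. By (1), the same formula with $P\cc$ in place of $\cc$ defines $L$ on $1$-cells. Passing to $P\cc$ once more defines $L$ on lax squares. This gives both the action on $2$-cells and the preservation of composites.
\item A Gray-category has no cells above dimension $3$, so a component of a cell in an iterated hom can depend non-trivially on at most three variables. The pentagon for $L$ involves four. It is therefore enough to check it with one variable fixed at an object, and it then reduces to naturality of $L$.
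\end{enumerate}
The pseudo case is obtained by lifting $L$ along the forgetful map $\psd\to\lax$.

In Section~\ref{sect:skew} we recall skew closed categories. Section~\ref{sect:gohla} describes Gohla's constructions, gives the dimension count, and uses it to make the mapping space functorial in pseudomaps. The isomorphism (1) is proved in Section~\ref{sect:commute}, and the two theorems in Sections~\ref{sect:lax} and~\ref{sect:psd}. In Section~\ref{sect:strict} we deduce the two ``sharp'' structures of \cite{BL} as well.

\subsection*{Background and related work}

As in \cite{BL}, we start from Gohla's theorem that $P\cc$ and $\lax(\ca,\cc)$ are Gray-categories, which is stated as Theorem~\ref{thm:gohla}. Otherwise we quote only general category theory: Street's passage from skew closed to skew monoidal structures, the adjoint functor theorem and the calculus of mates. No result of \cite{BL} is assumed. We do take from that paper the definition of $\psd(\ca,\cb)$, the idea of defining $[\ca,G]$ by lifting along the counit of the pseudomap classifier, and the use of the adjoint functor theorem. Our dimension count corresponds to the fact, used there, that a $4$-ary map is determined by its ternary restrictions.

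The skew closed route was proposed by Bourke and begun by Gohla \cite{GohlaSkew}, who gave formulae for $L$ on a smaller hom and checked many equations componentwise. As explained in the introduction to \cite{BL}, that work does not reach naturality of $L$ or the axioms. Building a closed structure from iterated path objects goes back to Brown and Higgins \cite{BH}; see \cite[Section~10]{ABS} for strict cubical $\omega$-categories, where the analogue of (1) is part of the definition of the hom. Miranda \cite{Miranda} has constructed a closed structure on $\GCat$ with a different internal hom.

The multicategorical approach gives more than the theorems above. It describes the multimaps explicitly and presents the tensor products by generators and relations, and it underlies the recent work of Bourke and Lobbia on symmetry \cite{BLsym} and on semistrict $4$-categories \cite{BLfour}. We do not reprove those results.

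\section{Skew monoidal and skew closed structures}\label{sect:skew}

A \emph{skew monoidal category} \cite{Szl} has a tensor product, a unit $I$ and natural maps
\[
(A\otimes B)\otimes C\to A\otimes(B\otimes C),\qquad I\otimes A\to A,\qquad A\to A\otimes I,
\]
which satisfy five coherence axioms but need not be invertible. It is \emph{closed} if each $-\otimes A$ has a right adjoint $[A,-]$. We will work entirely with these right adjoints.

A \emph{skew closed structure} \cite[Section~2]{Street} on a category $\cv$ consists of an object $I$, a functor $[-,-]\colon\cv^{\op}\times\cv\to\cv$ and maps
\[
L^A\colon[B,C]\to[[A,B],[A,C]],\qquad i\colon[I,A]\to A,\qquad j\colon I\to[A,A],
\]
natural or extranatural in each variable, such that
\begin{align}
[1,L^A]\circ L^B&=[L^A,1]\circ L^{[A,B]}\circ L^A&&\colon[C,D]\to[[B,C],[[A,B],[A,D]]],\tag{C1}\label{C1}\\
i\circ[j,1]\circ L^A&=1&&\colon[A,C]\to[A,C],\tag{C2}\label{C2}\\
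L^A\circ j&=j&&\colon I\to[[A,B],[A,B]],\tag{C3}\label{C3}\\
[1,i]\circ L^I&=[i,1]&&\colon[B,C]\to[[I,B],C],\tag{C4}\label{C4}\\
i\circ j&=1&&\colon I\to I.\tag{C5}\label{C5}
\end{align}

\begin{theorem}[Street {\cite[Section~8]{Street}}]\label{thm:street}
If $\cv$ is skew closed and each $[A,-]$ has a left adjoint $-\otimes A$, then $\otimes$ is part of a closed skew monoidal structure on $\cv$ with unit $I$ and internal hom $[-,-]$.
\end{theorem}

\section{Pseudomaps, path spaces and mapping spaces}\label{sect:gohla}

The first four parts of this section recall Gohla's constructions \cite{Gohla} in a compact notation. Our orientations are those of \cite[Appendices~A and~B]{BL}, where the mapping space is described by pasting diagrams. The last two parts contain the dimension count and its first application.

\subsection{Gray-categories}

All Gray-categories are small, and $\one$ is the terminal one. Inside a Gray-category, juxtaposition denotes composition of $1$-cells and whiskering by $1$-cells, in the usual order. A vertical composite of $2$-cells is written as a \emph{word} $\phi_1;\dots;\phi_n$, \emph{in the order of application}, and we normally omit the whiskering $1$-cells. Thus, given $\phi\colon f\Rightarrow f'\colon x\to y$ and $\psi\colon g\Rightarrow g'\colon y\to z$, the two composites $gf\Rightarrow g'f'$ are $\phi;\psi$ and $\psi;\phi$, and the interchange map is an invertible $3$-cell
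\[
\phi;\psi\cong\psi;\phi .
\]
It is an identity if $\phi$ or $\psi$ is one.

A composite of $3$-cells is displayed as a sequence of rewrites of words. An arrow labelled $\Gamma_1,\dots,\Gamma_n$ applies these $3$-cells to subwords, in that order. In such a display, $\cong$ always stands for interchange maps or their inverses, each swapping two adjacent letters. Since the homs are $2$-categories, \emph{rewrites of disjoint subwords commute}.

\subsection{Pseudomaps}

A Gray-functor is \emph{cartesian} if it is bijective on the $2$-cells between any two parallel $1$-cells, and on the $3$-cells between any two parallel $2$-cells. For each $\ca$ there is a cartesian Gray-functor $\pi\colon Q\ca\to\ca$, where the underlying category of $Q\ca$ is free on the underlying reflexive graph of $\ca$, and $\pi$ sends the generator $\langle f\rangle$ to $f$. It is the counit of a comonad $Q$ \cite[Section~2]{Gohla}.

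The Kleisli category of $Q$ is denoted by $\GCatp$, and its morphisms $\ca\wto\cb$ are the \emph{pseudomaps}. It contains $\GCat$, and we write its composition as $\circ$. There is a pseudomap $q\colon\ca\wto Q\ca$ with $\pi\circ q=1$, such that each $F\colon\ca\wto\cb$ equals $F'\circ q$ for a unique Gray-functor $F'\colon Q\ca\to\cb$. We write $Ff$ for $F'\langle f\rangle$, and $F\phi$ for $F'\phi$ when $\phi$ is a $2$-cell of $Q\ca$.

\begin{lemma}\label{lem:lift}
Let $K\colon\cd\to\cc$ be cartesian and $F\colon\ca\wto\cc$ a pseudomap. Every lifting through $K$ of the reflexive graph map underlying $F$ extends uniquely to a lifting $\ca\wto\cd$ of $F$.
\end{lemma}
\begin{proof}
The lifting extends uniquely to the free category underlying $Q\ca$. As $K$ is cartesian, the action of $F'$ on $2$-cells and $3$-cells then lifts uniquely, and this uniqueness shows that all operations are preserved.
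\end{proof}

\subsection{The path space}

The \emph{path space} $P\cc$ has the following cells.
\begin{itemize}
\item An object is a $1$-cell $u\colon u^0\to u^1$ of $\cc$.
\item A $1$-cell $f\colon u\to v$ consists of $1$-cells $f^k\colon u^k\to v^k$, for $k=0,1$, and a $2$-cell $\bar f\colon f^1u\Rightarrow vf^0$.
\item A $2$-cell $\phi\colon f\Rightarrow g$ consists of $2$-cells $\phi^k\colon f^k\Rightarrow g^k$ and a $3$-cell $\bar\phi\colon\bar f;\phi^0\to\phi^1;\bar g$.
\item A $3$-cell $\Gamma\colon\phi\to\psi$ consists of $3$-cells $\Gamma^k\colon\phi^k\to\psi^k$ such that
\begin{equation}\label{eq:P3}
\bigl(\bar f;\phi^0\rw{\bar\phi,\ \Gamma^1}\psi^1;\bar g\bigr)
=\bigl(\bar f;\phi^0\rw{\Gamma^0,\ \bar\psi}\psi^1;\bar g\bigr).
\end{equation}
\end{itemize}
We call $\bar f$ and $\bar\phi$ \emph{fillers}. On the components $(-)^0$ and $(-)^1$ all operations, including interchange, are those of $\cc$. A composite $gf$ of $1$-cells has filler $\bar f;\bar g$. For $\phi\colon f\Rightarrow g$ and $\psi\colon g\Rightarrow h$, the fillers of $\phi;\psi$ and of a whiskering $n\phi m$ are
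\begin{gather}
\bar f;\phi^0;\psi^0\rw{\bar\phi,\ \bar\psi}\phi^1;\psi^1;\bar h,\label{eq:Pcomp}\\
\bar m;\bar f;\bar n;\phi^0\cong\bar m;\bar f;\phi^0;\bar n\rw{\bar\phi}\bar m;\phi^1;\bar g;\bar n\cong\phi^1;\bar m;\bar g;\bar n.\label{eq:Pwhisk}
\end{gather}
We write $s,t\colon P\cc\to\cc$ for $(-)^0$ and $(-)^1$. They have a common section $\iota$, which sends $x$ to $1_x$ and uses identity fillers.

\subsection{The mapping space}

The objects of $[\ca,\cc]=\lax(\ca,\cc)$ are the pseudomaps $\ca\wto\cc$. In describing its higher cells, $f\colon x\to y$ and $g\colon y\to z$ denote $1$-cells of $\ca$. We call a $2$-cell $\phi\colon\langle g\rangle\langle f\rangle\Rightarrow\langle h\rangle$ of $Q\ca$ \emph{basic} if either $g$ or $\pi\phi$ is an identity. In the first case $\phi$ is just a $2$-cell $f\Rightarrow h$ of $\ca$. In the second, $F\phi$ is the cocycle $F^2_{g,f}$ of a pseudomap $F$. This convention lets us treat $2$-cells and cocycles together.

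A \emph{lax transformation} $\alpha\colon F\to G$ is a pseudomap $\alpha\colon\ca\wto P\cc$ with $s\circ\alpha=F$ and $t\circ\alpha=G$. Its value at $x$, and the fillers of its values at $f$ and $\phi$, are written
\[
\alpha_x\colon Fx\to Gx,\qquad\alpha_f\colon Gf\,\alpha_x\Rightarrow\alpha_y\,Ff,\qquad
\alpha_\phi\colon\alpha_f;\alpha_g;F\phi\to G\phi;\alpha_h.
\]
In elementary terms, $\alpha$ amounts to a family of such \emph{components}, with $\phi$ basic, in which $\alpha_{1_x}$ is an identity, $\alpha_\phi$ is invertible when $\pi\phi$ is an identity, and certain equations between parallel composites of $3$-cells hold. The form of these equations will not matter.

A \emph{modification} $\Lambda\colon\alpha\Rightarrow\beta$ has as components $2$-cells $\Lambda_x\colon\alpha_x\Rightarrow\beta_x$ and $3$-cells $\Lambda_f\colon\Lambda_x;\beta_f\to\alpha_f;\Lambda_y$. Each $\Lambda_{1_x}$ must be an identity and, for basic $\phi$, the following composites must be equal.
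\begin{equation}\label{eq:mod}
\begin{aligned}
\Lambda_x;\beta_f;\beta_g;F\phi&\rw{\Lambda_f,\ \Lambda_g}\alpha_f;\alpha_g;\Lambda_z;F\phi\cong\alpha_f;\alpha_g;F\phi;\Lambda_z\rw{\alpha_\phi}G\phi;\alpha_h;\Lambda_z\\
\Lambda_x;\beta_f;\beta_g;F\phi&\rw{\beta_\phi}\Lambda_x;G\phi;\beta_h\cong G\phi;\Lambda_x;\beta_h\rw{\Lambda_h}G\phi;\alpha_h;\Lambda_z
\end{aligned}
\end{equation}

A \emph{perturbation} $\tau\colon\Lambda\to\Lambda'$ has as components $3$-cells $\tau_x\colon\Lambda_x\to\Lambda'_x$ such that
\begin{equation}\label{eq:pert}
\bigl(\Lambda_x;\beta_f\rw{\tau_x,\ \Lambda'_f}\alpha_f;\Lambda'_y\bigr)
=\bigl(\Lambda_x;\beta_f\rw{\Lambda_f,\ \tau_y}\alpha_f;\Lambda'_y\bigr).
\end{equation}

Identity cells have identity components, and on the components at objects all operations are those of $\cc$. The composite of $\alpha\colon F\to G$ and $\beta\colon G\to H$ has $(\beta\alpha)_f=\beta_f;\alpha_f$, and $(\beta\alpha)_\phi$ is
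\begin{equation}\label{eq:Hcomp1}
\beta_f;\alpha_f;\beta_g;\alpha_g;F\phi\cong\beta_f;\beta_g;\alpha_f;\alpha_g;F\phi\rw{\alpha_\phi,\ \beta_\phi}H\phi;\beta_h;\alpha_h.
\end{equation}
For modifications $\Lambda\colon\alpha\Rightarrow\beta$ and $\Lambda'\colon\beta\Rightarrow\gamma$, the components at $f$ of $\Lambda;\Lambda'$ and of a whiskering $\nu\Lambda\mu$ are
\begin{gather}
\Lambda_x;\Lambda'_x;\gamma_f\rw{\Lambda'_f,\ \Lambda_f}\alpha_f;\Lambda_y;\Lambda'_y,\label{eq:Hcomp2}\\
\Lambda_x;\nu_f;\beta_f;\mu_f\cong\nu_f;\Lambda_x;\beta_f;\mu_f\rw{\Lambda_f}\nu_f;\alpha_f;\Lambda_y;\mu_f\cong\nu_f;\alpha_f;\mu_f;\Lambda_y.\label{eq:Hwhisk}
\end{gather}

A Gray-functor $K\colon\cc\to\cc'$ acts on $P\cc$ and on $[\ca,\cc]$ by application to all components. A pseudomap $E\colon\ca'\wto\ca$ acts on $[\ca,\cc]$ by precomposition $\xi\mapsto\xi\circ E$. For objects and $1$-cells this is composition in $\GCatp$, and in every positive dimension we have $(\xi\circ E)_x=\xi_{Ex}$ and, where defined, $(\xi\circ E)_f=\xi_{Ef}$.

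\begin{theorem}[Gohla {\cite[Sections~3, 6 and~7]{Gohla}}]\label{thm:gohla}
With these operations $P\cc$ and $[\ca,\cc]$ are Gray-categories, and these actions define functors
\[
P\colon\GCat\to\GCat\qquad\text{and}\qquad[-,-]\colon\GCatp^{\op}\times\GCat\to\GCat.
\]
\end{theorem}

Taking components at an object $a$ gives a Gray-functor $\ev_a\colon[\ca,\cc]\to\cc$. For $E$ and $K$ as above, an object $F$ of $[\ca,\cc]$ and an object $a$ of $\ca'$, we have
\begin{equation}\label{eq:ev}
[E,K](F)=K\circ F\circ E\qquad\text{and}\qquad\ev_a\circ[E,K]=K\circ\ev_{Ea}.
\end{equation}

\subsection{Counting dimensions}

\begin{defn}
Let $k\geq1$. A family of Gray-functors with domain $\cd$ is \emph{$k$-faithful} if, for all $n\geq k$, any two parallel $n$-cells of $\cd$ which are identified by every member of the family are equal.
\end{defn}

A $k$-faithful family has the following two properties. Both hold by induction on dimension, since at each stage the required equations are between parallel cells.
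\begin{enumerate}
\item[(F1)] Two Gray-functors into $\cd$ are equal if they agree in dimensions less than $k$ and agree after composition with each member. If $k=1$ the same is true of pseudomaps $\cx\wto\cd$, as these are Gray-functors $Q\cx\to\cd$.
\item[(F2)] Let $M\colon\cx\to\cd$ be a map of underlying $3$-graphs whose composite with each member is a Gray-functor. If $k=1$, or if $k=2$ and $M$ preserves composites and identities of $1$-cells, then $M$ is a Gray-functor.
\end{enumerate}

\begin{lemma}\label{lem:count}
If a family of maps $e$ out of $\cd$ is $(k+1)$-faithful, then the maps $[\ca,e]$ together with the maps $\ev_a$ form a $k$-faithful family on $[\ca,\cd]$.
\end{lemma}
\begin{proof}
Let $n\geq k$, and take parallel $n$-cells of $[\ca,\cd]$ identified by all these maps. Their components at objects are equal. Their other components have dimension greater than $n$ and are identified by each $e$. By induction on dimension these components are parallel, and so equal.
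\end{proof}

\begin{eg}\label{eg:count}
The empty family is $4$-faithful. Applying the lemma three times, we find that
\begin{enumerate}[(a)]
\item the maps $\ev_a$ are $3$-faithful on $[\ca,\cd]$;
\item the maps $\ev_y$ and $[1,\ev_a]$ are $2$-faithful on $[\cy,[\ca,\cd]]$;
\item the maps $\ev_x$, $[1,\ev_y]$ and $[1,[1,\ev_a]]$ are $1$-faithful on $[\cx,[\cy,[\ca,\cd]]]$.
\end{enumerate}
In each case we refer to these maps as \emph{the evaluations}.
\end{eg}

\subsection{Functoriality in pseudomaps}

\begin{prop}\label{prop:extend}
Gohla's functor extends to a functor $[-,-]\colon\GCatp^{\op}\times\GCatp\to\GCatp$ which satisfies \eqref{eq:ev} for all pseudomaps $E$ and $K$.
\end{prop}
\begin{proof}
The map $\pi\colon Q\cc\to\cc$ is cartesian. So is $[\ca,\pi]$, because the data and axioms for modifications and perturbations lie in dimensions $2$ and $3$. For the same reason, each $1$-cell $\alpha\colon F\to G$ of $[\ca,\cc]$ lifts uniquely to a $1$-cell $q\circ F\to q\circ G$ with components $\langle\alpha_a\rangle$, and identities lift to identities. By Lemma~\ref{lem:lift}, this extends to a section
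\[
[\ca,q]\colon[\ca,\cc]\wto[\ca,Q\cc]
\]
of $[\ca,\pi]$. Uniqueness in the same lemma gives $\ev_a\circ[\ca,q]=q\circ\ev_a$.

For a pseudomap $G$, put $[\ca,G]=[\ca,G']\circ[\ca,q]$. If $G$ is a Gray-functor then $G'=G\circ\pi$, so that this agrees with the earlier definition. The map $[\ca,G]$ sends $F$ to $G\circ F$ and satisfies $\ev_a\circ[\ca,G]=G\circ\ev_a$. Moreover $[\ca,K\circ G]=[\ca,K]\circ[\ca,G]$ whenever $K$ is a Gray-functor. As every pseudomap is $q$ followed by a Gray-functor, it remains to prove that
\[
[\ca,q\circ G]=[\ca,q]\circ[\ca,G]\qquad\text{and}\qquad[E,1]\circ[\ca,q]=[\ca',q]\circ[E,1]
\]
for pseudomaps $G$ and $E\colon\ca'\wto\ca$. Each equation holds on objects, after every $\ev_a$, and after $[1,\pi]$. Since $\pi$ is $2$-faithful, Lemma~\ref{lem:count} and (F1) complete the proof.
\end{proof}

\section{Mapping spaces commute with path spaces}\label{sect:commute}

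This section contains the calculation on which the paper rests. Observe that $[\ca,P\cc]$ and $P[\ca,\cc]$ have the same objects, namely the lax transformations $U\colon U^0\to U^1$.

\begin{prop}\label{prop:commute}
There is an identity-on-objects isomorphism of Gray-categories
\[
\Phi\colon[\ca,P\cc]\to P[\ca,\cc],
\]
natural in $\ca\in\GCatp$ and $\cc\in\GCat$, such that
\begin{equation}\label{eq:Phi}
s\circ\Phi=[\ca,s],\qquad t\circ\Phi=[\ca,t],\qquad\Phi\circ[\ca,\iota]=\iota,\qquad P(\ev_a)\circ\Phi=\ev_a.
\end{equation}
\end{prop}
\begin{proof}
A cell $\xi$ of $[\ca,P\cc]$ of positive dimension has images $\xi^0$ and $\xi^1$ under $[\ca,s]$ and $[\ca,t]$. Its only further data are the fillers of those of its components which have dimension $1$ or $2$. Writing $\bar\xi$ for this family of fillers, we put $\Phi\xi=(\xi^0,\xi^1,\bar\xi)$. We first check that the two sides impose the same conditions on these data.

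\medskip\noindent\emph{$1$-cells.} The pair $(s,t)$ detects equality and invertibility of parallel $3$-cells in $P\cc$. Hence a $1$-cell $\xi\colon U\to V$ of $[\ca,P\cc]$ amounts to lax transformations $\xi^k\colon U^k\to V^k$ and cells
\[
\bar\xi_x\colon\xi^1_xU_x\Rightarrow V_x\xi^0_x,\qquad
\bar\xi_f\colon\bar\xi_x;V_f;\xi^0_f\to\xi^1_f;U_f;\bar\xi_y,
\]
with $\bar\xi_{1_x}$ an identity, subject to one condition: for basic $\phi$, the pair $(\xi^0_\phi,\xi^1_\phi)$ must be a $3$-cell $\xi_f;\xi_g;U\phi\to V\phi;\xi_h$ of $P\cc$. These are the data for a modification $\bar\xi\colon\xi^1U\Rightarrow V\xi^0$. Expanded using \eqref{eq:Pcomp} and \eqref{eq:Pwhisk}, the condition \eqref{eq:P3} says that
\begin{align*}
\bar\xi_x;V_f;V_g;\xi^0_f;\xi^0_g;U^0\phi
&\overset{c_1}{\cong}\bar\xi_x;V_f;\xi^0_f;V_g;\xi^0_g;U^0\phi\\
&\rw{\bar\xi_f,\ \bar\xi_g}\xi^1_f;U_f;\xi^1_g;U_g;\bar\xi_z;U^0\phi\\
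&\cong\xi^1_f;\xi^1_g;U_f;U_g;U^0\phi;\bar\xi_z\\
&\rw{U_\phi,\ \xi^1_\phi}V^1\phi;\xi^1_h;U_h;\bar\xi_z
\end{align*}
is equal to
\begin{align*}
\bar\xi_x;V_f;V_g;\xi^0_f;\xi^0_g;U^0\phi
&\rw{\xi^0_\phi,\ V_\phi}\bar\xi_x;V^1\phi;V_h;\xi^0_h\\
&\cong V^1\phi;\bar\xi_x;V_h;\xi^0_h
\rw{\bar\xi_h}V^1\phi;\xi^1_h;U_h;\bar\xi_z.
\end{align*}
The third step of the first composite consists of two disjoint interchanges, and we may perform the one involving $\bar\xi_z$ first. Now precompose both sides with $c_1^{-1}$. By \eqref{eq:Hcomp1}, the first composite ends with $(\xi^1U)_\phi$ and the second begins with $(V\xi^0)_\phi$, and the equation has become the modification axiom \eqref{eq:mod} for $\bar\xi$.

\medskip\noindent\emph{$2$-cells.} In the same way, a $2$-cell $\Theta\colon\xi\Rightarrow\eta$ of $[\ca,P\cc]$ amounts to modifications $\Theta^k\colon\xi^k\Rightarrow\eta^k$ and $3$-cells $\bar\Theta_x\colon\bar\xi_x;\Theta^0_x\to\Theta^1_x;\bar\eta_x$, such that each pair $(\Theta^0_f,\Theta^1_f)$ is a $3$-cell $\Theta_x;\eta_f\to\xi_f;\Theta_y$ of $P\cc$. This time \eqref{eq:P3} equates the composites
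\begin{gather*}
\bar\xi_x;V_f;\Theta^0_x;\eta^0_f\overset{c_2}{\cong}\bar\xi_x;\Theta^0_x;V_f;\eta^0_f
\rw{\bar\Theta_x,\ \bar\eta_f,\ \Theta^1_f}\xi^1_f;\Theta^1_y;U_f;\bar\eta_y,\\
\bar\xi_x;V_f;\Theta^0_x;\eta^0_f\rw{\Theta^0_f,\ \bar\xi_f,\ \bar\Theta_y}\xi^1_f;U_f;\Theta^1_y;\bar\eta_y
\overset{c_3}{\cong}\xi^1_f;\Theta^1_y;U_f;\bar\eta_y.
\end{gather*}
Moving $c_2$ and $c_3$ to the opposite sides, we obtain an equation between the sequences of rewrites
\[
\bar\Theta_x,\ (\bar\eta_f,\ \Theta^1_f,\ c_3^{-1})\qquad\text{and}\qquad(c_2^{-1},\ \Theta^0_f,\ \bar\xi_f),\ \bar\Theta_y.
\]
By \eqref{eq:Hcomp2} and \eqref{eq:Hwhisk}, the bracketed parts are the components at $f$ of the modifications $\Theta^1U;\bar\eta$ and $\bar\xi;V\Theta^0$. So this is the axiom \eqref{eq:pert} for a perturbation $\bar\Theta\colon\bar\xi;V\Theta^0\to\Theta^1U;\bar\eta$.

\medskip\noindent\emph{$3$-cells.} On either side, a $3$-cell is a pair of perturbations whose components at each object satisfy \eqref{eq:P3}. Thus $\Phi$ is an isomorphism of $3$-graphs. The equations \eqref{eq:Phi} hold by construction. So does naturality, since on both sides a pseudomap into $\ca$ reindexes the families $\bar\xi$, and a Gray-functor out of $\cc$ is applied to their members.

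\medskip\noindent\emph{Composition.} Identity $1$-cells are preserved, as all their fillers are identities. Given $\xi\colon U\to V$ and $\eta\colon V\to W$, we must compare the modifications $\overline{\eta\xi}$ and $\eta^1\bar\xi;\bar\eta\xi^0$. Both have component $\bar\xi_x;\bar\eta_x$ at $x$. At $f$, we compute the first by \eqref{eq:Pcomp} and \eqref{eq:Pwhisk} and the second by \eqref{eq:Hcomp2} and \eqref{eq:Hwhisk}. Both are
\begin{align*}
\bar\xi_x;\bar\eta_x;W_f;\eta^0_f;\xi^0_f
&\rw{\bar\eta_f}\bar\xi_x;\eta^1_f;V_f;\bar\eta_y;\xi^0_f\\
&\cong\eta^1_f;\bar\xi_x;V_f;\xi^0_f;\bar\eta_y
\rw{\bar\xi_f}\eta^1_f;\xi^1_f;U_f;\bar\xi_y;\bar\eta_y,
\end{align*}
the two disjoint interchanges being performed in opposite orders. So $\Phi$ preserves composition of $1$-cells. Finally, by Example~\ref{eg:count}(a), the maps $s$, $t$ and $P(\ev_a)$ are $2$-faithful on $P[\ca,\cc]$. It follows from \eqref{eq:Phi} and (F2) that $\Phi$ is a Gray-functor.
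\end{proof}

\section{The closed skew monoidal structure for lax transformations}\label{sect:lax}

We now construct $L$, prove that it is natural, deduce the skew closed axioms and pass to the tensor product.

\subsection{The composition map}

\begin{prop}\label{prop:L}
There is a Gray-functor $L=L^{\ca}\colon[\cb,\cc]\to[[\ca,\cb],[\ca,\cc]]$ which sends an object $G$ to $[\ca,G]$ and which satisfies
\begin{equation}\label{eq:L}
\ev_F\circ L=[F,\cc]\qquad\text{and}\qquad[1,\ev_a]\circ L=[\ev_a,\cc]
\end{equation}
for all objects $F\in[\ca,\cb]$ and $a\in\ca$.
\end{prop}
\begin{proof}
We fix $\ca$ and $\cb$, write $T\cc=[[\ca,\cb],[\ca,\cc]]$, and construct $L$ for all $\cc$ at once. Write either equation of \eqref{eq:L} as $e\circ L=r$, so that $e$ ranges over the evaluations of $T\cc$. Proposition~\ref{prop:commute} gives identifications
\[
[\cb,P\cc]=P[\cb,\cc]\qquad\text{and}\qquad TP\cc=PT\cc
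\]
which respect $s$, $t$ and $\iota$. Under these, and the corresponding identifications of the codomains, the maps $e$ and $r$ for $P\cc$ become $Pe$ and $Pr$.

\medskip\noindent\emph{Objects.} Put $LG=[\ca,G]$. By Proposition~\ref{prop:extend}, this satisfies \eqref{eq:L} and is natural in $\cc$.

\medskip\noindent\emph{$1$-cells.} A $1$-cell $\alpha$ of $[\cb,\cc]$ is an object of $[\cb,P\cc]$. Hence $L\alpha=[\ca,\alpha]$ is an object of $TP\cc=PT\cc$, that is, a $1$-cell of $T\cc$. Naturality on objects with respect to $s$, $t$ and $\iota$ shows that $L$ preserves sources, targets and identity $1$-cells. The equations \eqref{eq:L}, and naturality in $\cc\in\GCat$, hold on $1$-cells because they hold on objects for $P\cc$.

\medskip\noindent\emph{Squares.} A $2$-cell $\theta\colon\delta\alpha\Rightarrow\beta\gamma$ of $[\cb,\cc]$ gives a $1$-cell $(\gamma,\delta,\theta)\colon\alpha\to\beta$ of $P[\cb,\cc]=[\cb,P\cc]$. Applying $L$ gives a $1$-cell $L\alpha\to L\beta$ of $PT\cc$. By naturality, its images under $s$ and $t$ are $L\gamma$ and $L\delta$. Its filler is therefore a $2$-cell
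\begin{equation}\label{eq:square}
\hat\theta\colon L\delta\,L\alpha\Rightarrow L\beta\,L\gamma,\qquad\text{with}\quad e(\hat\theta)=r(\theta)\quad\text{for each }e,
\end{equation}
where the equations come from \eqref{eq:L} on $1$-cells for $P\cc$.

Taking $\alpha$ and $\beta$ to be identities in \eqref{eq:square} defines $L$ on $2$-cells, in such a way that \eqref{eq:L} holds. Taking instead $\gamma=1$, $\beta=\delta\alpha$ and $\theta=1$ gives a modification
\[
\Lambda\colon L\delta\,L\alpha\Rightarrow L(\delta\alpha)
\]
which every evaluation sends to an identity. Thus its components at objects are identities, and its components at $1$-cells are perturbations with identity components. Now \eqref{eq:pert} shows that a perturbation with identity components has equal source and target, and so is an identity, and \eqref{eq:mod} shows the same for a modification. Hence $\Lambda$ is an identity, and $L$ preserves composition of $1$-cells.

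\medskip\noindent\emph{$3$-cells.} For a $3$-cell $\tau$, put $(L\tau)_F=\tau\circ F$. The axiom \eqref{eq:pert} for $L\tau$ is an equation between parallel $3$-cells of $[\ca,\cc]$. Its image under $\ev_a$ is the same axiom for $\tau\circ\ev_a$, so it holds.

\medskip
We now have a map of $3$-graphs which satisfies \eqref{eq:L} and preserves composites and identities of $1$-cells. By Example~\ref{eg:count}(b) and (F2), it is a Gray-functor.
\end{proof}

\begin{prop}\label{prop:natural}
The maps $L$ are natural with respect to pseudomaps in all three variables:
\begin{align}
L^{\ca}\circ[K,1]&=[[1,K],1]\circ L^{\ca}&&\text{for }K\colon\cb'\wto\cb,\tag{N1}\label{N1}\\
L^{\ca}\circ[1,K]&=[1,[1,K]]\circ L^{\ca}&&\text{for }K\colon\cc\wto\cc',\tag{N2}\label{N2}\\
[1,[K,1]]\circ L^{\ca}&=[[K,1],1]\circ L^{\ca'}&&\text{for }K\colon\ca'\wto\ca.\tag{N3}\label{N3}
\end{align}
\end{prop}
\begin{proof}
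On objects the three equations express the functoriality of $[-,-]$. They also hold after the evaluations since, by \eqref{eq:ev} and \eqref{eq:L}, both sides then take the following values.
\[
\begin{array}{c|ccc}
&\text{\eqref{N1}}&\text{\eqref{N2}}&\text{\eqref{N3}}\\\hline
\ev_F&[K\circ F,1]&[F,K]&[F\circ K,1]\\
{[1,\ev_a]}&[K\circ\ev_a,1]&[\ev_a,K]&[\ev_{Ka},1]
\end{array}
\]
Suppose for the moment that the $K$ in \eqref{N2} is a Gray-functor. All three are then equations between Gray-functors. By naturality of $\Phi$, they hold on $1$-cells because they hold on objects for $P\cc$. So they hold by Example~\ref{eg:count}(b) and (F1).

It remains to prove \eqref{N2} for $K=q$. We have seen that it holds on objects and after each $\ev_F$. By the case just treated, both sides become $L$ after composition with $[1,[1,\pi]]$. As $[\ca,\pi]$ is cartesian, and so $2$-faithful, Lemma~\ref{lem:count} and (F1) apply.
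\end{proof}

\subsection{The skew closed axioms}

Let $i\colon[\one,\ca]\to\ca$ be evaluation at the unique object, and let $j\colon\one\to[\ca,\ca]$ select the identity. Their naturality follows from \eqref{eq:ev}.

\begin{prop}\label{prop:axioms}
The maps $L$, $i$ and $j$ make $\GCat$ a skew closed category.
\end{prop}
\begin{proof}
Since $i\circ[j,1]$ is evaluation at $1_{\ca}$, the axioms \eqref{C2} and \eqref{C4} are instances of the two equations \eqref{eq:L}. Axiom \eqref{C3} says that $[\ca,1_{\cb}]$ is the identity, and \eqref{C5} holds because $\one$ is terminal.

By Example~\ref{eg:count}(c) and (F1), it suffices to check \eqref{C1} on objects and after each of the three kinds of evaluation. Put $\cy=[\ca,\cb]$. We use \eqref{eq:ev} and \eqref{eq:L} throughout.
\begin{itemize}
\item At an object $K$ of $[\cc,\cd]$, the two sides are $L^{\ca}\circ[1,K]$ and $[1,[1,K]]\circ L^{\ca}$. These agree by \eqref{N2}.
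\item After $\ev_G$, for $G\in[\cb,\cc]$, they are $L^{\ca}\circ[G,1]$ and $[[1,G],1]\circ L^{\ca}$. These agree by \eqref{N1}.
\item After $[1,\ev_F]$, for $F\in\cy$, the left side is $[1,[F,1]]\circ L^{\cb}$ and the right side is
\[
[L^{\ca},1]\circ[\ev_F,1]\circ L^{\ca}=[[F,1],1]\circ L^{\ca}.
\]
These agree by \eqref{N3}.
\item After $[1,[1,\ev_a]]$, for $a\in\ca$, the left side is $[1,[\ev_a,1]]\circ L^{\cb}$. Using \eqref{N2} and then \eqref{N1}, the right side is
\begin{align*}
[L^{\ca},1]\circ L^{\cy}\circ[1,\ev_a]\circ L^{\ca}
&=[L^{\ca},1]\circ L^{\cy}\circ[\ev_a,1]\\
&=[L^{\ca},1]\circ[[1,\ev_a],1]\circ L^{\cy}
=[[\ev_a,1],1]\circ L^{\cy}.
\end{align*}
These agree by \eqref{N3} for $\ev_a\colon\cy\to\cb$.\qedhere
\end{itemize}
\end{proof}

\subsection{The tensor product}

\begin{prop}\label{prop:adjoint}
Each functor $[\ca,-]\colon\GCat\to\GCat$ has a left adjoint.
\end{prop}
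\begin{proof}
Gray-categories are the models of a finitary essentially algebraic theory whose sorts are the cells of dimensions $0$ to $3$. So $\GCat$ is locally finitely presentable, and its limits and filtered colimits are computed on the sets of cells.

An $n$-cell of $[\ca,\cc]$, together with its boundary, is a family of cells of $\cc$ subject to equations between finite composites; here we count inverses as part of the data. The index set and the set of equations do not depend on $\cc$. Hence $[\ca,-]$ preserves limits, and it preserves $\lambda$-filtered colimits for any regular $\lambda$ exceeding the sizes of these sets. A functor between locally presentable categories with these two properties has a left adjoint \cite[Theorem~1.66]{AR}.
\end{proof}

Combining Propositions~\ref{prop:axioms} and~\ref{prop:adjoint} with Theorem~\ref{thm:street} proves the first main result.

\begin{theorem}\label{thm:lax}
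The category $\GCat$ carries a closed skew monoidal structure $\otimes_l$ with unit $\one$ and internal hom $\lax(\ca,\cb)$.\qed
\end{theorem}

\begin{rmk}
Being left adjoint to the same hom, the functor $\otimes_l$ is isomorphic to that of \cite{BL}. We have $\one\otimes_l\ca\cong Q\ca$, since both classify pseudomaps out of $\ca$. The right unit map $\ca\to\ca\otimes_l\one$ is invertible, since $i$ is.
\end{rmk}

\section{The closed skew monoidal structure for pseudo-transformations}\label{sect:psd}

In this section we lift $L$ to the Gray-categories $\psd(\ca,\cc)$, which we abbreviate to $\ps{\ca,\cc}$. The one new ingredient is that their local adjoint equivalences can be constructed pointwise.

\subsection{Pseudo-transformations}

Following \cite{BL}, the cells of $\ps{\ca,\cc}$ are as follows.
\begin{itemize}
\item The objects are the pseudomaps.
\item The $1$-cells, or \emph{pseudo-transformations}, are lax transformations $\alpha$ with $\alpha_\phi$ invertible for all basic $\phi$, equipped with an adjoint equivalence $\alpha^o_f\dashv\alpha_f$ for each $f$. This is required to be the identity adjoint equivalence when $f$ is an identity.
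\item The $2$-cells, or \emph{pseudo-modifications}, are modifications $\Lambda$ with every $\Lambda_f$ invertible.
\item The $3$-cells are the perturbations.
\end{itemize}
The operations are those of $[\ca,\cc]$, with $(\beta\alpha)_f=\beta_f;\alpha_f$ given the composite adjoint equivalence. The formulae \eqref{eq:Hcomp1}--\eqref{eq:Hwhisk} preserve invertibility, and composition of adjoint equivalences is associative, unital and preserved by $2$-functors. So $\ps{\ca,\cc}$ is a Gray-category, and we have a forgetful Gray-functor
\[
J\colon\ps{\ca,\cc}\to[\ca,\cc].
\]
It is $2$-faithful, and bijective on $3$-cells with given boundary.

If $\alpha$ is a pseudo-transformation, then the filler $\alpha_\psi$ is invertible for \emph{every} $2$-cell $\psi$ of $Q\ca$. Indeed, $\psi$ is a basic $2$-cell composed on either side with invertible $2$-cells, and \eqref{eq:Pcomp} shows that invertible $2$-cells of $P\cc$ have invertible fillers. Given $E\colon\ca'\wto\ca$, each $(\alpha\circ E)_\phi$ is of the form $\alpha_\psi$. Hence $\alpha\circ E$ is a pseudo-transformation when given the reindexed adjoint equivalences. Gray-functors act on adjoint equivalences by application, and so Gohla's functor lifts along $J$ to $\ps{-,-}\colon\GCatp^{\op}\times\GCat\to\GCat$.

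The additional data in a pseudo-transformation are $2$-cells and $3$-cells, subject to equations between such cells. Counting them among the components, the proofs of Lemma~\ref{lem:count} and Propositions~\ref{prop:extend} and~\ref{prop:adjoint} apply unchanged to $\ps{-,-}$. The map $J$ is then natural with respect to pseudomaps in both variables. For this we need only $J\circ\ps{\ca,q}=[\ca,q]\circ J$, which follows from Lemma~\ref{lem:count} and (F1), since it holds on objects, after each $\ev_a$ and after $[\ca,\pi]$.

\subsection{Pointwise adjoint equivalences}

The next lemma is a version of doctrinal adjunction \cite{Kelly}. Local adjoint equivalences in $\psd(\ca,\cc)$ are also studied in \cite[Appendix~B]{BLsym}.

\begin{lemma}\label{lem:adjeq}
Let $\Lambda\colon\alpha\Rightarrow\beta\colon F\to G$ be a $2$-cell of $\ps{\ca,\cc}$. Any family of adjoint equivalences $\Lambda^o_x\dashv\Lambda_x$ is the family of components of a unique adjoint equivalence $\Lambda^o\dashv\Lambda$.
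\end{lemma}
\begin{proof}
We use the calculus of mates \cite{KS}. Suppose that, in a $2$-category, we have adjoint equivalences $l\dashv r$ and $l'\dashv r'$ and an invertible square $\rho\colon r;b\to a;r'$. There is exactly one $\rho^o\colon l;a\to b;l'$ whose two pastings with $\rho$ commute with the units and counits, namely the inverse of the mate of $\rho$. The assignment $\rho\mapsto\rho^o$ respects identity squares, pasting and $2$-functors, and is natural with respect to $2$-cells in $a$ and $b$.

Apply this to the square $\Lambda_f\colon\Lambda_x;\beta_f\to\alpha_f;\Lambda_y$. The axiom \eqref{eq:pert} for the given units and counits says precisely that $\Lambda^o_f=(\Lambda_f)^o$, and this proves uniqueness.

For existence, define $\Lambda^o_f$ by this formula. It is invertible, and is an identity when $f$ is. Interchange with a fixed $2$-cell respects composites, identities and $3$-cells. Hence $(-)^o$ sends the interchange of $\Lambda_x$ with $G\phi$ to that of $\Lambda^o_x$ with $G\phi$, and likewise for $\Lambda_z$ and $F\phi$. Now \eqref{eq:mod} says that $\alpha_\phi$ and $\beta_\phi$ commute with two pastings of these interchange squares and the squares $\Lambda_f,\Lambda_g,\Lambda_h$. Applying $(-)^o$ gives \eqref{eq:mod} for $\Lambda^o$. The triangle equations, and invertibility of the unit and counit, hold componentwise.
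\end{proof}

\subsection{Lifting the closed structure}

\begin{prop}\label{prop:Lp}
There are Gray-functors $L_p\colon\ps{\cb,\cc}\to\ps{\ps{\ca,\cb},\ps{\ca,\cc}}$ which send $G$ to $\ps{\ca,G}$ and satisfy \eqref{eq:L} and \eqref{N1}--\eqref{N3}, with $\ps{-,-}$ in place of $[-,-]$.
\end{prop}
\begin{proof}
Put $\cy=\ps{\ca,\cb}$, and consider the Gray-functors
\[
\ps{\cb,\cc}\xrightarrow{\ M=[J,1]\circ L\circ J\ }[\cy,[\ca,\cc]]\xleftarrow{\ J_2=[1,J]\circ J\ }\ps{\cy,\ps{\ca,\cc}}.
\]
The map $J_2$ together with the evaluations $\ev_F$ and $\ps{1,\ev_a}$ is a $1$-faithful family. Indeed, since $J$ is $2$-faithful, Lemma~\ref{lem:count} shows that two parallel cells identified by this family have the same image in $[\cy,\ps{\ca,\cc}]$. This suffices in dimensions $2$ and $3$. In dimension $1$, the adjoint equivalences also agree, by uniqueness in Lemma~\ref{lem:adjeq}.

We will construct a map of $3$-graphs $L_p$ satisfying \eqref{eq:L} and $J_2\circ L_p=M$. On objects, $L_pG=\ps{\ca,G}$ has these properties by \eqref{eq:ev} and naturality of $J$.

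Let $\beta\colon G_0\to G_1$ be a pseudo-transformation. The component of $M\beta$ at an object $F$ underlies the pseudo-transformation $\beta\circ F$. Its component at a $1$-cell $\alpha\colon F_0\to F_1$ is a modification, and from $L\beta=\Phi\circ[\ca,\beta']\circ[\ca,q]$ we read off that
\[
((M\beta)_\alpha)_f=\beta_\psi,\qquad\text{where }\psi\colon\langle F_1f\rangle\langle\alpha_x\rangle\Rightarrow\langle\alpha_y\rangle\langle F_0f\rangle\text{ lies over }\alpha_f.
\]
This is invertible, so $(M\beta)_\alpha$ is a pseudo-modification, and it is the identity on $\beta\circ F$ when $\alpha=1_F$. The remaining data and axioms concern $3$-cells, which lift uniquely along $J$. Thus $M\beta$ lifts to a lax transformation $\ps{\ca,G_0}\to\ps{\ca,G_1}$ with components $\beta\circ F$.

By \eqref{eq:L} for $L$, the image of this lifting under $[1,\ev_a]$ underlies the pseudo-transformation $\beta\circ\ev_a$. Hence its components at basic $2$-cells are pointwise invertible, and so invertible. Likewise its components at $1$-cells carry pointwise adjoint equivalences, which Lemma~\ref{lem:adjeq} assembles into adjoint equivalences. At identity $1$-cells these are identities, by uniqueness. This defines a pseudo-transformation $L_p\beta$ with the required properties.

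Let $\theta$ be a pseudo-modification. The components of $M\theta$ at objects are the pseudo-modifications $\theta\circ F$. Its component at $\alpha$ is the perturbation with components $\theta_{\alpha_a}$, which is invertible. So $M\theta$ lifts to a pseudo-modification $L_p\theta$. Finally, $J_2$ is bijective on $3$-cells with given boundary, which defines $L_p$ on perturbations. In these two dimensions \eqref{eq:L} is inherited from $L$, as $J$ is $2$-faithful.

By (F2), $L_p$ is a Gray-functor. The equations \eqref{N1}--\eqref{N3} hold on objects and after the evaluations, exactly as in Proposition~\ref{prop:natural}. They hold after $J_2$ because $J$ and $L$ are natural with respect to pseudomaps. So they hold by (F1).
\end{proof}

The proof of Proposition~\ref{prop:axioms} used only functoriality of the hom, Example~\ref{eg:count}(c), and the equations \eqref{eq:ev}, \eqref{eq:L} and \eqref{N1}--\eqref{N3}. All of these are now available for $\ps{-,-}$, which is therefore the hom of a skew closed structure with unit $\one$. Since each $\ps{\ca,-}$ has a left adjoint, Theorem~\ref{thm:street} gives the second main result.

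\begin{theorem}\label{thm:psd}
The category $\GCat$ carries a closed skew monoidal structure $\otimes_p$ with unit $\one$ and internal hom $\psd(\ca,\cb)$.\qed
\end{theorem}

\section{The variants whose objects are Gray-functors}\label{sect:strict}

Write $\lax(\ca,\cb)_s$ and $\psd(\ca,\cb)_s$ for the full sub-Gray-categories spanned by the Gray-functors. We finish by recovering the corresponding result of \cite[Section~7]{BL}.

\begin{theorem}
Each of $\lax(\ca,\cb)_s$ and $\psd(\ca,\cb)_s$ is the internal hom of a closed skew monoidal structure on $\GCat$ with unit $\one$.
\end{theorem}
\begin{proof}
The argument is the same in both cases. If $G$ is a Gray-functor, then $[\ca,G]$ is a Gray-functor which takes $[\ca,\cb]_s$ into $[\ca,\cc]_s$. By fullness, $L$ therefore induces a Gray-functor
\[
[\cb,\cc]_s\to[[\ca,\cb]_s,[\ca,\cc]_s]_s,
\]
which inherits \eqref{eq:L} and \eqref{N1}--\eqref{N3} for Gray-functors $F$ and $K$. The proof of Proposition~\ref{prop:axioms} applies naturality only to objects of the homs and to evaluations, and all of these are now Gray-functors. Lemma~\ref{lem:count} passes to full sub-Gray-categories, so that proof applies again. Since strictness is an equational condition, so does the proof of Proposition~\ref{prop:adjoint}, and we conclude by Theorem~\ref{thm:street}.
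\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{ABS} F.~A. Al-Agl, R.~Brown and R.~Steiner, Multiple categories: the equivalence of a globular and a cubical approach, \emph{Adv. Math.} 170 (2002), 71--118.

\bibitem{BG} J.~Bourke and N.~Gurski, A cocategorical obstruction to tensor products of Gray-categories, \emph{Theory Appl. Categ.} 30 (2015), 387--409.

\bibitem{BL} J.~Bourke and G.~Lobbia, A skew approach to enrichment for Gray-categories, \emph{Adv. Math.} 434 (2023), 109327. We refer to the corrected version, arXiv:2212.12358.

\bibitem{BLsym} J.~Bourke and G.~Lobbia, The symmetric skew monoidal structure of Gray-categories, arXiv:2610.31410, 2026.

\bibitem{BLfour} J.~Bourke and G.~Lobbia, Semi-strict 4-categories as enriched categories, arXiv:2610.31448, 2026.

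\bibitem{BH} R.~Brown and P.~J. Higgins, Tensor products and homotopies for $\omega$-groupoids and crossed complexes, \emph{J. Pure Appl. Algebra} 47 (1987), 1--33.

\bibitem{Crans} S.~E. Crans, A tensor product for Gray-categories, \emph{Theory Appl. Categ.} 5 (1999), 12--69.

\bibitem{Gohla} B.~Gohla, Mapping spaces of Gray-categories, \emph{Theory Appl. Categ.} 29 (2014), 100--187; arXiv:1212.0496.

\bibitem{GohlaSkew} B.~Gohla, Skew closed structure of Gray-categories, arXiv:1610.03802, 2016.

\bibitem{GPS} R.~Gordon, A.~J. Power and R.~Street, Coherence for tricategories, \emph{Mem. Amer. Math. Soc.} 117 (1995), no.~558.

\bibitem{Kelly} G.~M. Kelly, Doctrinal adjunction, in \emph{Category Seminar}, Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem{KS} G.~M. Kelly and R.~Street, Review of the elements of 2-categories, in \emph{Category Seminar}, Lecture Notes in Math. 420, Springer, 1974, 75--103.

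\bibitem{Miranda} A.~Miranda, A semi-strictly generated closed structure on Gray-Cat, \emph{J. Pure Appl. Algebra} 228 (2024).

\bibitem{Street} R.~Street, Skew-closed categories, \emph{J. Pure Appl. Algebra} 217 (2013), 973--988.

\bibitem{Szl} K.~Szlach\'anyi, Skew-monoidal categories and bialgebroids, \emph{Adv. Math.} 231 (2012), 1694--1730.

\end{thebibliography}

\end{document}
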